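# A chain rule for free extensions and a short proof of the free trade theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dykema's free trade and rescaling theorems for free scaled products of II₁ factors, including infinite products and control of the canonical embeddings. We add inclusions $N\subset M$ by taking free products over $N$, and prove a chain rule for this addition. The chain rule reduces free trade to a computation with two-dimensional algebras. The Dykema–Rădulescu compression formula, on which the original proof rests, becomes a corollary.

## 1. The theorem

All algebras are von Neumann algebras with a specified faithful normal trace, and all embeddings preserve traces. In this section the traces are states. We write $A\vee B$ for the algebra generated by $A$ and $B$, and $\cong_N$ for an isomorphism that is the identity on $N$.

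We first recall the definitions from [D]. Let $\mathcal F$ be the class of countable direct sums $A=\bigoplus A_j$, with weights $\alpha_j$, in which each $A_j$ is a matrix algebra $M_n$, a diffuse hyperfinite algebra, or an interpolated free group factor $L(\mathbb F_r)$. Hyperfinite means generated by an increasing sequence of finite-dimensional subalgebras. The three kinds of summand are assigned *free dimension* $1-n^{-2}$, $1$ and $r$ respectively, and
$$\operatorname{fdim}A=1+\sum_j\alpha_j^2(\operatorname{fdim}A_j-1).$$
As in [D], this number is attached to the presentation of $A$. For a II₁ factor $N$ and $0\le r\le\infty$, the inclusion $N\subset N*L(\mathbb F_r)$ means $N\subset N*A$ for any $A\in\mathcal F$ of free dimension $r$. Proposition 8 shows that the choice of $A$ does not matter.

Let $(Q_i)_{i\in I}$ be a nonempty finite or countable family of II₁ factors, and let $0<t_i<\infty$. Put
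$$K=N*L(\mathbb F_r)*\mathop{\ast}_{t_i>1}\Big((Q_i)_{1/t_i}*L(\mathbb F_{t_i^2-1})\Big).$$
The *free scaled product*
$$M=(N*L(\mathbb F_r))\mathop{\ast}_{i\in I}[t_i,Q_i]\tag{1}$$
is generated by $K$ and copies $B_i$ of those $Q_i$ for which $t_i\le1$, subject to two conditions:

- the unit of $B_i$ is a projection $p_i\in K$ of trace $t_i$;
- in $p_iMp_i$, the algebra $B_i$ is free from $p_iM^{(i)}p_i$, where $M^{(i)}=K\vee\bigvee_{j\ne i}B_j$.

The canonical embedding is $N\subset K\subset M$.

**Theorem.** *Let $M$ be as in (1), with $0\le r\le\infty$.*

**(A) Free trade.** *Suppose that $0<s_i<\infty$, $0\le r'\le\infty$, and*
$$r+\sum_i t_i^2=r'+\sum_i s_i^2,$$
*where both sides may be infinite. Then*
$$M\cong_N(N*L(\mathbb F_{r'}))\mathop{\ast}_{i\in I}[s_i,(Q_i)_{s_i/t_i}].$$
*In particular, if $\sum t_i^2=\infty$, then $M\cong_N N*\big(\mathop{\ast}_{i\in I}(Q_i)_{1/t_i}\big)$.*

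**(B) Rescaling.** *For $0<\lambda<\infty$, the amplified inclusion $N_\lambda\subset M_\lambda$ satisfies*
$$M_\lambda\cong_{N_\lambda}(N_\lambda*L(\mathbb F_{r/\lambda^2}))\mathop{\ast}_{i\in I}[t_i/\lambda,Q_i].$$

Part (A) contains both parts of [D, Theorem 5.5]. Part (B) contains [D, Theorems 4.9 and 5.2].

### Previous work

The theorem is due to Dykema, and I know of no simpler proof in the literature than his. That proof uses the structure theory for free products of algebras in $\mathcal F$ [D93], the compression formula of Dykema and Rădulescu [DR1], and their calculus with negative parameters [DR2]. It first reworks the compression formula, in several parameter ranges, to keep track of one free factor. It then proves rescaling, treating infinite products separately. Finally it obtains free trade, starting from the case $t=1/k$.

Recent preprints [O, Sh26] prove that the free group factors are isomorphic. That much deeper result makes the parameters collapse, but one still has to compare $Q$ with its corners inside a free product. We use it only in a closing remark.

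### What is new

The contribution is the proof. Writing $+$ for the free product over $N$, and $\Phi(r)$ for $N\subset N*L(\mathbb F_r)$, we prove directly that
$$\Phi\Big(\sum_j r_j\Big)=\sum_j\Phi(r_j),\qquad [t,Q]=[s,Q_{s/t}]+\Phi(t^2-s^2)\quad(s\le t).$$
The theorem follows by adding these identities. The main tool is the chain rule of Lemma 3.

Every isomorphism fixes $N$ by construction, and all real parameters are treated at once. The proof uses no result of [D], [DR1] or [DR2], and does not use the structure theorem for free products in $\mathcal F$. Its inputs are the four classical facts listed below.

Several ingredients are borrowed.

- Moving a finite-dimensional amalgam by a unitary, and the algebra $M_{n+1}\oplus M_n$ in Proposition 7, come from [DR1].
- The elementary steps and the Haar unitary in Proposition 6 follow [D93] and [DRe, §3].
- Cutting semicircular elements into blocks is a technique of Voiculescu, Dykema and Rădulescu [VDN, D94, R]. Shlyakhtenko used it over a general base algebra [Sh98, Sh99]; see also [GJS].
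- Lemma 2 is the standard mixing argument, as in [IPP].

### Classical facts used

From now on traces need not be normalized, and $\mathbb C_a$ denotes $\mathbb C$ with total trace $a$. Freeness over $D$ refers to the trace-preserving expectation $E_D$, and $A\ominus D=A\cap\ker E_D$.

**(F1) Associativity** [VDN, Sp]. For unital inclusions $D\subset B\subset P$ and $D\subset A$,
$$P*_DA=P*_B(B*_DA).$$
Free families may also be regrouped. In particular, a sequence of algebras is free over $D$ if each is free over $D$ from the algebra generated by its predecessors.

**(F2) Two projections** (see [D93, Theorem 1.1]). Let $p,p'$ be free projections of trace $a$ in an algebra of total trace $a+b$, where $0<a\le b$. Then
$$W^*(1,p,p')\cong M_2(L^\infty[0,a])\oplus\mathbb C_{b-a},\qquad p\mapsto e_{11}\oplus0.$$
The last summand is absent if $a=b$.

**(F3) Semicircular elements.** Let $X$ be a standard semicircular element free from $P$, and let $\tau$ be the normalized trace.

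* **(a)** We have $E_P(XxX)=\tau(x)1$ for $x\in P$. Self-adjoint elements $Y_j\in\operatorname{span}PXP$ are free over $P$ if $E_P(Y_ixY_j)=0$ for all $x\in P$ and $i\ne j$. Indeed, only the second $P$-valued cumulant of $X$ is nonzero, so all mixed cumulants of the $Y_j$ vanish [Sp, Sh99].
* **(b)** If $p,q\in P$ are orthogonal projections with $0<\tau(p)\le\tau(q)$, then the distribution of $pXqXp$ in the corner $p$ has no atoms. It is a free Poisson law of rate $\tau(q)/\tau(p)\ge1$ (see [NS, Lecture 12] and [GJS]).

**(F4) Interpolated free group factors** [D94, R]. We have $L(\mathbb F_r)_\lambda\cong L(\mathbb F_{1+(r-1)/\lambda^2})$ for $r>1$. This is used only in Proposition 8, to recognize the factors named in the statement.

## 2. Extensions and the chain rule

Let $\mathcal N=N\bar\otimes B(\ell^2)$, with trace $\operatorname{Tr}$ chosen so that $N$ is a corner of trace $1$. An *extension* is an algebra $\mathcal M$ that contains $\mathcal N$ unitally and whose trace extends $\operatorname{Tr}$. We call two extensions *equal* if they are isomorphic by a map fixing $\mathcal N$ pointwise.

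The *sum* of countably many extensions is their free product over $\mathcal N$. Sums may be reordered and regrouped, and $\mathcal N$ is the zero element. We never use cancellation.

Any nonzero finite projection $e\in\mathcal N$ is the $e_{11}$ of a system of matrix units in $\mathcal N$ whose diagonal sums to $1$. Hence $\mathcal M=e\mathcal Me\,\bar\otimes\,B(\ell^2)$, with $E_{\mathcal N}$ acting entrywise. So $\mathcal M\mapsto e\mathcal Me$ identifies extensions of $\mathcal N$ with extensions of $e\mathcal Ne$, and it respects freeness and sums. Moreover,
$$e(\mathcal N\vee A)e=e\mathcal Ne\vee A\qquad\text{for }A\subset e\mathcal Me.$$
We may therefore compute in any finite corner. In the corner $N$, equality of extensions means $\cong_N$.

Let $A$ have finite trace, and let $D\subset A$ be a unital *atomic* subalgebra, that is, a countable direct sum of matrix algebras. Embed $D$ in $\mathcal N$, and call its unit $e$. Define
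$$\langle A\mid D\rangle=\text{the extension whose $e$-corner is }\ e\mathcal Ne*_DA.$$
Any two embeddings of $D$ in $\mathcal N$ are unitarily conjugate, by comparison of matrix units. So the choice of embedding does not matter.

Equivalently, $\langle A\mid D\rangle$ is generated by $\mathcal N$ and $A$, and $E_{\mathcal N}$ vanishes on all *reduced words*:
$$E_{\mathcal N}(a_1x_1a_2\cdots x_{n-1}a_n)=0\qquad(n\ge1,\ a_k\in A\ominus D,\ x_k\in e\mathcal Ne\ominus D).\tag{2}$$
The elements $xwy$, with $x,y\in\mathcal N$ and $w$ reduced, span a dense subspace of $\ker E_{\mathcal N}$.

Note that $\langle D\mid D\rangle=0$. We abbreviate $\langle A\mid\mathbb C1_A\rangle$ to $\langle A\rangle$.

**Lemma 1.**

* **(a)** *If a projection $p\in D$ has full central support in $D$, then $\langle A\mid D\rangle=\langle pAp\mid pDp\rangle$.*
* **(b)** *For countable direct sums of finite total trace, $\langle\bigoplus A_i\mid\bigoplus D_i\rangle=\sum\langle A_i\mid D_i\rangle$.*
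* **(c)** *For algebras of the same total trace, $\langle\mathop{\ast}_iA_i\rangle=\sum\langle A_i\rangle$ and $\langle D*A\mid D\rangle=\langle A\rangle$.*

*Proof.* For any projection $p\in D$, a reduced word for $(pAp,pDp)$ is reduced for $(A,D)$. Hence $\mathcal N\vee pAp=\langle pAp\mid pDp\rangle$. If $p$ has full central support, then $A=D\vee pAp$. This proves (a).

In (b), the same observation gives $\mathcal N\vee A_i=\langle A_i\mid D_i\rangle$. Suppose that $x\in\mathcal N$ stands between reduced words from $A_i$ and $A_j$, with $i\ne j$. Then $x$ can be replaced by $1_{A_i}x1_{A_j}$, which is orthogonal to $\bigoplus D_i$. Thus alternating concatenations of reduced words are reduced. By (2), the algebras $\mathcal N\vee A_i$ are free over $\mathcal N$.

For (c), put $P=e\mathcal Ne$. By (F1), $P*(\mathop{\ast}_iA_i)$ is the free product over $P$ of the algebras $P*A_i$, and $P*_D(D*A)=P*A$. ∎

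**Lemma 2.** *If $P$ is a II₁ factor and $D$ is atomic, then $P*_DA$ is a factor.*

*Proof.* Let $u\in P$ be a Haar unitary. Then $u^n\to0$ weakly. Since $D$ is atomic of finite trace, $\|E_D(x'u^nx)\|_2\to0$ for all $x,x'\in P$. For reduced words $w,w'$ and $y,y'\in P$, equation (2) gives
$$\operatorname{Tr}\big((y'w'x')\,u^n(xwy)u^{-n}\big)=\operatorname{Tr}\big(y'w'\,E_D(x'u^nx)\,wyu^{-n}\big)\longrightarrow0.$$
So $\operatorname{Ad}u^n\to0$ weakly on $L^2(P*_DA)\ominus L^2(P)$. Every central element therefore lies in $P$, and is scalar. ∎

**Lemma 3 (chain rule).** *Let $A_0\subset A_1\subset\cdots$ be a finite or infinite chain of unital subalgebras generating $A$. Suppose that each is atomic, except possibly the last one in a finite chain. Then*
$$\langle A\mid A_0\rangle=\sum_k\langle A_{k+1}\mid A_k\rangle.$$

*Proof.* Put $P=e\mathcal Ne$, and let $P_k=P\vee A_k$ inside $P*_{A_0}A$. By (F1),
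$$P_{k+1}=P_k*_{A_k}A_{k+1}.$$
The atomic algebra $A_k$ has a unital copy in $P$, and $P_k$ is a factor by Lemma 2. So there is a unitary $u\in P_k$ with $B:=uA_ku^*\subset P$. Put $C=uA_{k+1}u^*$. Conjugating the last display by $u$ and applying (F1) gives
$$P_{k+1}=P_k*_BC=P_k*_P(P*_BC).$$
Thus $L_k=P\vee C$ represents $\langle A_{k+1}\mid A_k\rangle$, is free from $P_k$ over $P$, and generates $P_{k+1}$ together with $P_k$. The algebras $L_k$ are therefore free over $P$, and they generate $P*_{A_0}A$. ∎

## 3. Finite-dimensional algebras

For $0<a,b<\infty$, put
$$G(a,b)=\langle\mathbb C_a\oplus\mathbb C_b\rangle=G(b,a).$$
We show that $G$ behaves like the area of a rectangle.

**Lemma 4.** *If $b=\sum_jb_j<\infty$ is a countable sum of positive numbers, then $G(a,b)=\sum_jG(a,b_j)$.*

*Proof.* Choose orthogonal projections $p,q_1,q_2,\ldots\in\mathcal N$ of traces $a,b_1,b_2,\ldots$. Put $q=\sum q_j$ and $P=(p+q)\mathcal N(p+q)$. We work in the extension with corner $P*W^*(X)$, where $X$ is standard semicircular. For a nonzero projection $f\le q$ in $P$, let $Y_f=pXf+fXp$. We claim that
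$$W^*(\mathcal N,Y_f)=G(a,\operatorname{Tr}f).\tag{3}$$

Put $D=\mathbb Cp+\mathbb Cf$, $A=W^*(D,Y_f)$ and $D'=D+\mathbb C(q-f)$. By (F1), $W^*(D',X)$ is free from $P$ over $D'$. Reduced words for $(A,D)$ are reduced for $(W^*(D',X),D')$. Hence the left side of (3) is $\langle A\mid D\rangle$.

To identify the inclusion $D\subset A$, we may assume by symmetry that $\operatorname{Tr}p\le\operatorname{Tr}f$. Let $fXp=vh$ be the polar decomposition. By (F3b), the distribution of $h$ in the corner $p$ has no atoms. Therefore $v^*v=p$, $vv^*\le f$, and
$$A\cong M_2(W^*(h))\oplus\mathbb C(f-vv^*),\qquad p\mapsto e_{11}\oplus0,$$
with $W^*(h)\cong L^\infty[0,\operatorname{Tr}p]$. By (F2), the inclusion $D\subset A$ is isomorphic to $D\subset D*D$. Lemma 1(c) now gives $\langle A\mid D\rangle=\langle D\rangle$, which proves (3).

Since $Y_q=\sum_jY_{q_j}$ strongly and $Y_{q_j}=pY_qq_j+q_jY_qp$, the elements $Y_{q_j}$ generate the same extension as $Y_q$. For $x\in P$ and $i\ne j$,
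$$E_P(Y_{q_i}xY_{q_j})=\tau(q_ixq_j)\,p+\tau(pxp)\,q_iq_j=0.$$
So the $Y_{q_j}$ are free over $P$ by (F3a). Now apply (3) to $q$ and to each $q_j$. ∎

Define
$$\Phi(0)=0,\qquad\Phi(r)=G(r/2,1)\quad(0<r<\infty),\qquad\Phi(\infty)=\Phi(1)+\Phi(1)+\cdots.$$

**Corollary 5.** *We have $G(a,b)=\Phi(2ab)$. Moreover, $\Phi(\sum r_j)=\sum\Phi(r_j)$ for every countable family $r_j\in[0,\infty]$.*

*Proof.* For an integer $n\ge1$, additivity in each variable gives
$$G(a,1/n)=n\,G(a/n,1/n)=G(a/n,1).$$
Write $b=\sum_j1/n_j$, with repetitions allowed. Then $G(a,b)=\sum_jG(a/n_j,1)=G(ab,1)$.

Additivity of $\Phi$ for convergent sums is Lemma 4. For a divergent sum, first replace each infinite term by $1+1+\cdots$. Then cut $[0,\infty)$ both at the partial sums and at the integers. Grouping the pieces in the two ways gives $\sum\Phi(r_j)=\Phi(\infty)$. ∎

For a finite-dimensional algebra $B$, let $\delta(B)=\sum_j a_j^2$, where $a_j$ is the trace of a minimal projection in the $j$th matrix summand.

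**Proposition 6.** *For a unital inclusion $D\subset B$ of finite-dimensional algebras, we have $\delta(B)\le\delta(D)$ and*
$$\langle B\mid D\rangle=\Phi\big(\delta(D)-\delta(B)\big).$$
*Moreover, $\langle L^\infty[0,a]\rangle=\Phi(a^2)$.*

*Proof.* **Splitting an atom.** Suppose that $B$ is abelian. We can pass from $D$ to $B$ by steps that replace a summand $\mathbb C_{a+b}$ by $\mathbb C_a\oplus\mathbb C_b$. Such a step lowers $\delta$ by $2ab$. By Lemma 1(b), it contributes $G(a,b)=\Phi(2ab)$ to the chain rule. This proves the formula for abelian $B$.

The chain rule for the dyadic partitions of $[0,a]$ then gives
$$\langle L^\infty[0,a]\rangle=\sum_{k\ge0}\Phi(2^{-k}a^2-2^{-k-1}a^2)=\Phi(a^2).$$

**Joining two atoms.** Consider $\langle M_2\mid\mathbb C_a\oplus\mathbb C_a\rangle$. Let $p,q\in\mathcal N$ be the two diagonal projections, and let $v\in M_2$ be the matrix unit with $v^*v=p$ and $vv^*=q$. Choose $w\in\mathcal N$ with $w^*w=p$ and $ww^*=q$. Then $u=w^*v$ is a unitary in the corner $p$, and $\mathcal N$ and $u$ generate the extension.

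Take a word $u^{n_1}x_1\cdots x_{k-1}u^{n_k}$, where each $n_j\ne0$ and each $x_j\in p\mathcal Np$ has trace zero, and expand it in $v$ and $v^*$. Between consecutive occurrences of $v$ or $v^*$ stands one of
$$w,\quad w^*,\quad x_j,\quad wx_j,\quad x_jw^*,\quad wx_jw^*.$$
All of these are orthogonal to $\mathbb Cp+\mathbb Cq$. By (2), $E_{\mathcal N}$ vanishes on the word. Thus $u$ is a Haar unitary free from $p\mathcal Np$, and
$$\langle M_2\mid\mathbb C_a\oplus\mathbb C_a\rangle=\langle L^\infty[0,a]\rangle=\Phi(a^2).\tag{4}$$

**The general case.** Cut down by a sum of minimal projections of $D$, one from each summand. This changes neither $\delta(D)$ nor $\delta(B)$, and by Lemma 1(a) it does not change $\langle B\mid D\rangle$. So we may assume that $D$ is abelian.

Pass from $D$ to a maximal abelian subalgebra of $B$ by splitting atoms. Then pass to $B$ by steps that replace $M_k\oplus M_l$ by $M_{k+l}$. If the minimal projections involved have trace $a$, such a step lowers $\delta$ by $a^2$. By Lemma 1(a), Lemma 1(b) and (4), it contributes $\Phi(a^2)$. The chain rule completes the proof. ∎

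## 4. Proof of the theorem

For an algebra $A$ with tracial state $\tau_A$, and any $0<t<\infty$, define the extension
$$[t,A]=\langle(A,t\tau_A)\rangle.$$

**Proposition 7 (trade identity).** *If $Q$ is a II₁ factor and $0<s\le t$, then*
$$[t,Q]=[s,Q_{s/t}]+\Phi(t^2-s^2).$$

*Proof.* Give $Q$ total trace $t$, and write $t=ns+c$ with $n\ge1$ an integer and $0\le c<s$. Then $Q$ contains a unital subalgebra $B=M_{n+1}\oplus M_n$ whose minimal projections have traces $c$ and $s-c$. The first summand is omitted if $c=0$.

Let $p$ be a sum of minimal projections of $B$, one from each summand. Then $\operatorname{Tr}p=s$, and $\delta(B)=\delta(pBp)=:d$. By Lemma 1(a),
$$Z:=\langle Q\mid B\rangle=\langle pQp\mid pBp\rangle.$$
Apply the chain rule to $\mathbb C\subset B\subset Q$ and to $\mathbb Cp\subset pBp\subset pQp$. By Proposition 6,
$$[t,Q]=Z+\Phi(t^2-d),\qquad[s,Q_{s/t}]=Z+\Phi(s^2-d).$$
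Finally, $\Phi(t^2-d)=\Phi(s^2-d)+\Phi(t^2-s^2)$. ∎

The next two propositions match our notation with the definitions in §1.

**Proposition 8.** *For $A\in\mathcal F$, we have $[t,A]=\Phi(t^2\operatorname{fdim}A)$. In particular, $N\subset N*L(\mathbb F_r)$ is the extension $\Phi(r)$.*

*Proof.* Give $A$ total trace $t$. For matrix algebras, the claim is Proposition 6.

Let $A$ be diffuse and generated by finite-dimensional algebras $\mathbb C=A_0\subset A_1\subset\cdots$. The chain rule gives $[t,A]=\Phi(t^2-\lim\delta(A_k))$, so we must show that the limit is $0$. Choose a self-adjoint $h\in A$ whose distribution $\mu$ has no atoms. The distributions $\mu_k$ of $h_k=E_{A_k}(h)$ converge weakly to $\mu$. The diagonal $\Delta\subset\mathbb R^2$ is closed and $(\mu\times\mu)$-null, so
$$\delta(A_k)\le\delta(W^*(1,h_k))=(\mu_k\times\mu_k)(\Delta)\longrightarrow0.$$

For $n\in\{2,3,\ldots,\infty\}$, Lemma 1(c) gives $[t,L(\mathbb F_n)]=n\,[t,L(\mathbb Z)]=\Phi(nt^2)$. For real $r>1$, choose an integer $n\ge r$ and put $s=t\sqrt{(r-1)/(n-1)}$. By (F4) and Proposition 7,
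$$[t,L(\mathbb F_r)]=[s,L(\mathbb F_n)]+\Phi(t^2-s^2)=\Phi(rt^2).$$

Finally, let $A=\bigoplus A_j$, with summands of these three kinds and of traces $a_j=t\alpha_j$. Put $D=\bigoplus\mathbb C1_{A_j}$. Splitting off one atom at a time, the chain rule gives $\langle D\rangle=\Phi(t^2-\sum a_j^2)$. By the chain rule and Lemma 1(b),
$$[t,A]=\langle D\rangle+\sum_j[a_j,A_j]=\Phi\Big(t^2+\sum_ja_j^2(\operatorname{fdim}A_j-1)\Big).\qquad∎$$

**Proposition 9.** *As an extension of $N$, the free scaled product (1) is*
$$M=\Phi(r)+\sum_{i\in I}[t_i,Q_i].\tag{5}$$

*Proof.* By Lemma 1(c), Proposition 8 and Proposition 7,
$$K=\Phi(r)+\sum_{t_i>1}\Big([1,(Q_i)_{1/t_i}]+\Phi(t_i^2-1)\Big)=\Phi(r)+\sum_{t_i>1}[t_i,Q_i].$$

By Lemma 2, $K$ is a factor. Conjugating each $B_i$ by a unitary of $K$ preserves the conditions defining $M$, so we may assume that $p_i\in N$. Apply (F1) to $\mathbb Cp_i\subset p_iNp_i\subset p_iM^{(i)}p_i$ and $B_i$. It shows that $N\vee B_i$ is the extension $[t_i,Q_i]$, and that it is free from $M^{(i)}$ over $N$. Hence $K$ and the algebras $N\vee B_i$ form a free family over $N$. They generate $M$, which proves (5). ∎

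**Proof of (A).** Choose $0<m_i\le\min(s_i,t_i)$ with $\sum m_i^2<\infty$. By (5), Proposition 7 and the additivity of $\Phi$,
$$M=\Phi\Big(r+\sum_it_i^2-\sum_im_i^2\Big)+\sum_i[m_i,(Q_i)_{m_i/t_i}].$$
Since $((Q_i)_{s_i/t_i})_{m_i/s_i}\cong(Q_i)_{m_i/t_i}$, the other free scaled product in (A) equals
$$\Phi\Big(r'+\sum_is_i^2-\sum_im_i^2\Big)+\sum_i[m_i,(Q_i)_{m_i/t_i}].$$
The two expressions agree by hypothesis.

If $\sum t_i^2=\infty$, then $I$ is infinite, so we may take $r'=0$ and all $s_i=1$. By Lemma 1(c), this gives the ordinary free product. ∎

**Proof of (B).** Let $p\in\mathcal N$ have trace $\lambda$. The inclusion $N_\lambda\subset M_\lambda$ is the $p$-corner of the extension (5). Replace $\operatorname{Tr}$ by $\lambda^{-1}\operatorname{Tr}$, so that $N_\lambda=p\mathcal Np$ is a corner of trace $1$.

With this normalization, the extension formerly called $[t,Q]$ is $[t/\lambda,Q]$. For $0<r<\infty$, the extension formerly called $\Phi(r)=G(r/2,1)$ is
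$$G\Big(\frac r{2\lambda},\frac1\lambda\Big)=\Phi(r/\lambda^2).$$
The case $r=0$ is trivial, and $r=\infty$ follows by additivity. So the extension is $\Phi(r/\lambda^2)+\sum_i[t_i/\lambda,Q_i]$. Now apply Proposition 9 with $N_\lambda$ in place of $N$. ∎

## 5. Consequences

**The compression formula.** Take $r=0$ and all $t_i=1$, and let $p\in N$ have trace $0<\lambda<1$. Part (B), followed by (A) with all $s_i=1$, gives
$$p\Big(N*\mathop{\ast}_{i\in I}Q_i\Big)p\ \cong_{pNp}\ pNp*\Big(\mathop{\ast}_{i\in I}(Q_i)_\lambda\Big)*L(\mathbb F_{|I|(\lambda^{-2}-1)}).$$
This is the formula of [DR1], in the stronger relative form of [D, Theorem 2.1].

**Finite products.** Take $r=0$ and $|I|=n<\infty$, and put $\rho=\sum t_i^2-n$. Then
$$M\cong N*(Q_1)_{1/t_1}*\cdots*(Q_n)_{1/t_n}*L(\mathbb F_\rho),$$
which is [D, Theorems 3.9 and 4.4]. For $\rho\ge0$ this is (A). For $\rho<0$, the right side is defined in [DR2] as the factor whose compression by a small $\lambda$ is
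$$N_\lambda*(Q_1)_{\lambda/t_1}*\cdots*(Q_n)_{\lambda/t_n}*L(\mathbb F_{\lambda^{-2}(\rho+n)-n}).$$
By (B) and (A), this is $M_\lambda$.

**Isomorphism of the free group factors.** Suppose that $L(\mathbb F_2)\cong L(\mathbb F_\infty)$, as shown in the preprints [O, Sh26]. Proposition 8 then gives $\Phi(2t^2)=\Phi(\infty)$ for every $t>0$. By Proposition 7, every $[t,Q]$ with $Q$ a II₁ factor absorbs $\Phi(\infty)$. We may therefore replace both $r$ and $r'$ by $\infty$, and the isomorphism in (A) holds with no condition relating the parameters.

## References

Numbered statements in [D] refer to the arXiv version.

[D] K. Dykema, *Free subproducts and free scaled products of II₁-factors*, J. Funct. Anal. 194 (2002); arXiv:math/0105115.

[D93] K. Dykema, *Free products of hyperfinite von Neumann algebras and free dimension*, Duke Math. J. 69 (1993), 97–119.

[D94] K. Dykema, *Interpolated free group factors*, Pacific J. Math. 163 (1994), 123–135.

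[DR1] K. Dykema and F. Rădulescu, *Compressions of free products of von Neumann algebras*, Math. Ann. 316 (2000), 61–82; corrected version, arXiv:math/9911011.

[DR2] K. Dykema and F. Rădulescu, *Rescalings of free products of II₁-factors*, arXiv:math/0105114.

[DRe] K. Dykema and D. Redelmeier, *The amalgamated free product of hyperfinite von Neumann algebras over finite dimensional subalgebras*, arXiv:1110.5597.

[GJS] A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, *Random matrices, free probability, planar algebras and subfactors*, arXiv:0712.2904.

[IPP] A. Ioana, J. Peterson and S. Popa, *Amalgamated free products of weakly rigid factors and calculation of their symmetry groups*, Acta Math. 200 (2008), 85–153.

[NS] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[O] OpenAI, *An isomorphism of the free group factors*, preprint, 2026, github.com/openai/math.

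[R] F. Rădulescu, *Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index*, Invent. Math. 115 (1994), 347–389.

[Sh98] D. Shlyakhtenko, *Some applications of freeness with amalgamation*, J. Reine Angew. Math. 500 (1998), 191–212.

[Sh99] D. Shlyakhtenko, *A-valued semicircular systems*, J. Funct. Anal. 166 (1999), 1–47.

[Sh26] D. Shlyakhtenko, *On the isomorphism of semicircular algebras*, arXiv:2610.19590.

[Sp] R. Speicher, *Combinatorial theory of the free product with amalgamation and operator-valued free probability theory*, Mem. Amer. Math. Soc. 132 (1998), no. 627.

[VDN] D. Voiculescu, K. Dykema and A. Nica, *Free Random Variables*, CRM Monograph Series 1, American Mathematical Society, 1992.
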